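\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fc}{\mathfrak{c}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Per}{Per}

\title[Bulk-edge correspondence for interacting Weyl semimetals]
{Homological bulk-edge correspondence for \\ interacting Weyl semimetals}
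\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the homological bulk-edge correspondence to lattice Weyl semimetals with many-body interactions. The bulk interaction is weak, with a bound independent of the size of the system, while the interaction at the surface is arbitrary. We define the Fermi arc of a half-space as the set of boundary twists admitting ground states with different surface charges. We prove that it carries the projection of a relative homology class whose boundary consists of the interacting Weyl points. The same class gives the anomalous Hall conductivity exactly, so the interaction changes this conductivity only by moving the Weyl points. Both results rest on a many-body spectral gap on twisted tori.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Bulk-edge correspondence for Weyl semimetals}

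Independent fermions on $\Z^3$, with $N$ orbitals per site and translation invariant hopping, are described by a map $\hat H : T^3 \to \mathrm{Herm}(\C^N)$, where $T^3=\R^3/2\pi\Z^3$. In a \textit{Weyl semimetal} \cite{AMV,Wan}, the set $W=\{k \mid \det\hat H(k)=0\}$ of Weyl points is finite. The negative eigenspaces form the Bloch bundle $E$ over $T^3\setminus W$. Following Mathai and Thiang \cite{MT1,MT2}, one takes as the bulk invariant the Poincar\'e dual
$$
\fc=\mathrm{PD}(c_1(E))\in H_1(T^3,W).
$$
Its boundary is $\sum_w\chi_w[w]$, where $\chi_w$ is the charge of the Weyl point $w$.

This class can be observed in two ways. The first is the \textit{Fermi arc}, the set of surface momenta at which the edge Hamiltonian on $\{x_3\ge1\}$ has zero in its spectrum. Let $\pi:T^3\to T^2$ forget $k_3$. Gomi \cite{G} identified $\pi_*\fc$ with an edge index defined by spectral flow, and proved for a class of two-band models that the Fermi arc is a cycle representing it. See also Thiang \cite{Th}.

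The second is the \textit{anomalous Hall effect}. Put
$$
b=\int_{\fc}dk\in\R^3, \qquad\text{so that}\qquad b\equiv\sum_{w\in W}\chi_w w \mod 2\pi\Z^3 .
$$
For two Weyl points of opposite unit charge, $b$ is their separation. In units $e=\hbar=1$, the Hall conductivity is $\sigma_{12}=b_3/4\pi^2$, and cyclically \cite{Hal,BB}.

\subsection{The problem of interactions}

These are statements about a one-particle operator. Interacting fermions have neither a Bloch bundle nor a one-particle edge spectrum. For insulators, the spectral gap makes up for this, and the Hall conductance is known to stay quantized \cite{HM,GMP1,BBDF}. A semimetal has no gap. Its Hall conductivity is not quantized, and an interaction changes it by moving the Weyl points. One would like to know whether this is the only change, and whether Fermi arcs survive.

Physical arguments, approximations and numerical work suggest positive answers \cite{Hal,WKA,ANT,TY}. The closest rigorous results concern the bulk. Mastropietro \cite{Mas} constructed the correlations of a weakly interacting Weyl semimetal. Giuliani, Mastropietro and Porta \cite{GMP2} proved that its chiral anomaly, a quadratic response, is not renormalized. To our knowledge, neither the formula for the Hall conductivity nor a bulk-edge correspondence has been proved in the presence of interactions.

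We prove both. As in \cite{NTW}, momenta are replaced by twists of the boundary conditions. A sample with cross-section $L\times L$ then becomes a family of chains parametrized by $T^2$, and each loop in $T^2$ is a Thouless pump \cite{Tho}. The relation of pumps to boundary degeneracies is discussed in \cite{HF,HKT}, and Tasaki \cite{Tas} proved the existence of gapless edge modes for certain interacting chains. Two difficulties arise here. The gap of our chains is at most of order $1/L$, whereas the coupling must not depend on $L$. Also, we need to control all ground states of the half-space, although nothing is assumed about its surface.

\subsection{Main result}

\begin{assumption}\label{assumption}
The map $\hat H:T^3\to\mathrm{Herm}(\C^N)$ is a trigonometric polynomial, $W$ is finite and non-empty, and $\|\hat H(k)^{-1}\|\le C/\dist(k,W)$.
\end{assumption}

No symmetry is required. We write $n_-$ for the rank of $E$. A \textit{local observable} is a polynomial in the fermion operators $c_{x,\alpha}$ and $c^*_{x,\alpha}$, where $x\in\Z^3$ and $1\le\alpha\le N$. It is \textit{neutral} if it conserves the number of particles. The translate of $A$ by $x$ is denoted by $A_x$. We fix any self-adjoint neutral local observable $V$ and consider
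\begin{equation}\label{eq:H}
H=d\Gamma(\hat H+\nu)+\lambda\sum_{x}V_x ,
\end{equation}
where $d\Gamma$ is second quantization. The term $\nu$ belongs to the space
$$
\cN=\Big\{\sum_{w\in W}g_w(k)\nu_w \Bigm| \nu_w\in\mathrm{Herm}(\C^N)\Big\},
$$
where $g_w$ are fixed real trigonometric polynomials with $g_w(w')=\delta_{ww'}$ on $W$ and $\sum_w g_w=1$. As in \cite{GMP2}, we choose $\nu=\nu(\lambda)$ so that the Weyl points do not move. Thus $\hat H+\nu$ is the bare band structure, and $W$ is the set of Weyl points of the \textit{interacting} system (see Corollary \ref{cor:nodes}). Proposition \ref{prop:bare} shows how to start from a given bare band structure instead.

A \textit{box} $\Lambda$ consists of side lengths $L_1,L_2,L_3$ and a twist $\theta\in T^3$. We put $|\Lambda|=L_1L_2L_3$. Imposing $c_{x+L_ie_i}=e^{i\theta_i}c_x$ in normal ordered expressions, we regard local observables as operators on the Fock space of the box, and $H$ gives an operator $H_\Lambda$. We fix $0<r<\pi/|W|$. We call $\Lambda$ \textit{$L$-admissible} if all $L_i\ge L$ and every $k\in T^3$ with $L_ik_i\equiv\theta_i$ for $i=1,2,3$ satisfies $\dist(k,W)\ge r/L$.

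Write $H=\sum_xh_x$. The current $j_a$ is obtained from $h_0$ by multiplying each monomial $c^*_{x^1}\cdots c^*_{x^m}c_{y^1}\cdots c_{y^m}$ by $i\sum_l(y^l_a-x^l_a)$. The Hall part of the Kubo formula in a state $\omega$, at switching rate $\eta>0$, is
\begin{equation}\label{eq:kubo}
\sigma_{12}(\eta)=\frac{i}{2\eta}\int_{\R}e^{-\eta|t|}\sum_x\omega\big([e^{itH}j_{1,x}e^{-itH},\,j_2]\big)\,dt .
\end{equation}

\begin{thm}\label{thm:bulk}
Under Assumption \ref{assumption}, there are $\lambda_0,c,L_0>0$ and a real analytic function $\nu(\lambda)\in\cN$ with $\nu(0)=0$ such that the following holds for $|\lambda|\le\lambda_0$.
\begin{enumerate}
\item If $L\ge L_0$ and $\Lambda$ is $L$-admissible, then $H_\Lambda$ has a unique ground state $\omega_\Lambda$. Its spectral gap is at least $c/(L\log|\Lambda|)$, and also at least a number $\Delta_L>0$ independent of $\Lambda$ and $\lambda$.
\item As $L\to\infty$, the states $\omega_\Lambda$ converge on local observables to a state $\omega$, uniformly over $L$-admissible boxes.
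\item In the state $\omega$, we have $\sigma_{12}(\eta)=b_3/4\pi^2+O(\eta^{1/2})$ as $\eta\to0$, and the same for cyclic permutations of the indices.
\end{enumerate}
\end{thm}

We turn to the edge. Fix $L\ge L_0$ and let $m_L$ be multiplication by $L$ on a torus. Let $X\subset T^2$ be a compact surface with smooth boundary at distance at least $r$ from $m_L\pi(W)$. The typical $X$ is the complement of small disks around these points. For $\theta\in X$, we consider the half-space $(\Z/L\Z)^2\times\{z\ge1\}$ with twist $\theta$, and the edge Hamiltonian
$$
H^\sharp(\theta)=\sum\{\,h_x \mid h_x \text{ is supported in } z\ge1\,\}+B(\theta).
$$
Here $B(\theta)$ is \textit{any} continuous family of self-adjoint neutral operators on finitely many layers. It may be large, interacting and disordered. A \textit{ground state} is a state $\omega^\sharp$ with $\omega^\sharp(A^*[H^\sharp(\theta),A])\ge0$ for all local $A$. Ground states always exist \cite{BR}.

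Let $q_z$ be the number of particles in layer $z$ minus $n_-L^2$. Let $\varphi$ equal $1$ on $[0,1]$, equal $0$ on $[2,\infty)$, and be linear in between. We put
$$
Y_R=\sum_{z\ge1}\varphi(z/R)\,q_z .
$$
A ground state has \textit{surface charge} $q\in\R$ if the distribution of $Y_R$ in it converges to the point mass at $q$ as $R\to\infty$. Let $\cQ(\theta)$ be the set of surface charges of ground states of $H^\sharp(\theta)$. The \textit{many-body Fermi arc} is
$$
F=\{\theta\in X\mid \cQ(\theta)\text{ has more than one element}\}.
$$
For free fermions, this is the usual Fermi arc folded by $m_L$, because a zero mode can be either empty or occupied.

\begin{thm}\label{thm:edge}
Let $|\lambda|\le\lambda_0$ and $L\ge L_0$, and let $B$ be arbitrary.
\begin{enumerate}
\item Each $\cQ(\theta)$ is non-empty. The number $P(\theta)=e^{2\pi iq}$ is the same for all $q\in\cQ(\theta)$ and is continuous in $\theta$. It therefore defines an edge index $\cF(H^\sharp)\in H_1(X,\partial X)$, whose intersection number with a loop $\gamma$ is minus the winding number of $P\circ\gamma$.
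\item $\cF(H^\sharp)$ is the image of $(m_L\pi)_*\fc$ in $H_1(T^2,T^2\setminus\mathrm{int}\,X)\cong H_1(X,\partial X)$.
\item $F$ is closed, and every neighbourhood of $F$ contains an oriented system of arcs and circles representing $\cF(H^\sharp)$. If a loop $\gamma$ meets $F$ at finitely many times, then $\cF(H^\sharp)\cdot\gamma$ is the sum of the jumps of the surface charge along $\gamma$.
\end{enumerate}
\end{thm}

The three parts correspond to those of \cite[Claim 1.1]{G}. Neighbourhoods appear in (3) because $F$ need not be a union of curves, even for free fermions. The theorem concerns twists at each finite $L$, and the excluded disks have radius $r/L$ in the original momentum. We make no assertion about a surface momentum distribution at $L=\infty$.

As an example, take the model of \cite{G} with a Hubbard interaction:
\begin{equation}\label{eq:example}
\begin{gathered}
\hat H(k)=\sin k_3\,\sigma_x+\sin k_2\,\sigma_y+(2+\cos k_1+\cos k_2+\cos k_3)\sigma_z,\\
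V=c^*_{0,1}c_{0,1}c^*_{0,2}c_{0,2}.
\end{gathered}
\end{equation}
Only the chemical potential has to be adjusted. The two Weyl points move, their new separation gives the Hall conductivity, and no surface interaction can remove the Fermi arc between them. See \S\ref{subsec:example}.

\medskip

In \S\ref{sec:bulk} we summarize some estimates at positive temperature and deduce Theorem \ref{thm:bulk}. In \S\ref{sec:edge} we show that every ground state of the half-space approaches the bulk state, construct the edge index, and prove Theorem \ref{thm:edge}. The estimates are proved in \S\ref{sec:RG}.

Our signs are as follows. The class $c_1$ is represented by $d\mathfrak a/2\pi$, where $\mathfrak a=i\sum_l\langle u_l,du_l\rangle$ for a local orthonormal frame $(u_l)$. We normalize $\mathrm{PD}$ by $\fc\cdot\cS=\int_\cS c_1(E)$ for closed surfaces $\cS\subset T^3\setminus W$. An intersection is positive when a frame of the first factor followed by a frame of the second is positively oriented. Constants $C,c$ may depend on $\hat H$, $V$, $g_w$ and $r$.

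\section{The bulk system}\label{sec:bulk}

\subsection{Summary of estimates}

Let $Z_\beta(\lambda)=\Tr e^{-\beta H_\Lambda}$, and let $\langle\,\cdot\,\rangle$ be the Gibbs state. We write $A(\tau)=e^{\tau H_\Lambda}Ae^{-\tau H_\Lambda}$ and $\langle A;A'\rangle=\langle AA'\rangle-\langle A\rangle\langle A'\rangle$. We take $L_0$ larger than twice the range of $H$.

\begin{prop}\label{prop:estimates}
There are $\lambda_0>0$ and a holomorphic map $\nu:\{|\lambda|<2\lambda_0\}\to\cN\otimes\C$, with $\nu(0)=0$ and $\nu(\lambda)\in\cN$ for real $\lambda$, such that the following holds for all $L\ge L_0$, all $L$-admissible $\Lambda$ and all $\beta\ge L$.
\begin{enumerate}
\item[(a)] On the disk $|\lambda|<2\lambda_0$, the function $Z_\beta$ has no zeros, and $|\log Z_\beta|\le C\beta|\Lambda|$ for the branch which is real at $0$.
\end{enumerate}
Further, let $\lambda\in[-\lambda_0,\lambda_0]$, and let $A,A'$ be neutral local observables.
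\begin{enumerate}
\item[(b)] There is a number $\omega(A)$, independent of $L$, $\Lambda$ and $\beta$, with $|\langle A\rangle-\omega(A)|\le C_AL^{-2}$.
\item[(c)] $\int_0^{\beta/2}\tau^{3/2}\sum_x|\langle A_x(\tau);A'\rangle|\,d\tau\le C_{A,A'}$.
\item[(d)] If $A=A^*$ and the real numbers $a_x$ satisfy $|a_x|\le c_{A,L}$, then
$$
\Big|\log\Tr e^{-\beta(H_\Lambda+\sum_xa_xA_x)}-\log Z_\beta+\beta\sum_xa_x\langle A\rangle\Big|\le C_{A,L}\,\beta\sum_xa_x^2 .
$$
\end{enumerate}
The constants are independent of $\Lambda$, $\beta$ and $\lambda$.
\end{prop}

We postpone the proof to \S\ref{sec:RG}.

\subsection{The spectral gap}

We use the following theorem of De Roeck and Salmhofer \cite{DS}. Suppose that a finite-range one-particle Hamiltonian has no spectrum in $(-\Delta_0,\Delta_0)$. Then its second quantization keeps a unique ground state, with gap at least $\Delta_0/2$, under every finite-range even perturbation whose local terms are below a threshold. The threshold depends on $\Delta_0$, the ranges and the size of the hopping, but not on the volume.

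This only covers couplings which tend to zero as $L\to\infty$. Analyticity carries the gap to couplings independent of $L$.

\begin{proof}[Proof of Theorem \ref{thm:bulk} (1) and (2)]
At $\lambda=0$, the one-particle spectrum avoids $(-\Delta_0,\Delta_0)$ with $\Delta_0=c/L$. Hence there is $\lambda_1\in(0,\lambda_0]$ such that the ground state is unique, with gap at least $\Delta_0/2$, for real $|\lambda|\le\lambda_1$. By \cite{DS}, we can take $\lambda_1$ to depend on $L$ only. By elementary perturbation theory, we can also take $\lambda_1=c/(L|\Lambda|)$.

Consider the holomorphic function
$$
g_\beta(\lambda)=\log Z_{2\beta}(\lambda)-2\log Z_\beta(\lambda).
$$
Let $\mathsf D$ be the dimension of the Fock space. On $[-\lambda_1,\lambda_1]$ we have $|g_\beta|\le2\mathsf De^{-\beta\Delta_0/2}$. On the whole disk, $|g_\beta|\le C\beta|\Lambda|$ by Proposition \ref{prop:estimates} (a). The harmonic measure of the slit $[-\lambda_1,\lambda_1]$ in the disk, seen from a point with $|\lambda|\le\lambda_0$, is at least $\alpha=c/\log(4\lambda_0/\lambda_1)$. The two-constants theorem gives
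$$
|g_\beta(\lambda)|\le C_\Lambda\,\beta\,e^{-\alpha\beta\Delta_0/2}\qquad(|\lambda|\le\lambda_0).
$$
For real $\lambda$, let $E_0\le E_1\le\cdots$ be the eigenvalues of $H_\Lambda$ with multiplicity, and put $p_m=e^{-\beta E_m}/Z_\beta$. Then
$$
|g_\beta|\ge1-e^{g_\beta}=1-\sum_mp_m^2\ge2p_0p_1\ge2\mathsf D^{-2}e^{-\beta(E_1-E_0)} .
$$
Letting $\beta\to\infty$, we get $E_1-E_0\ge\alpha\Delta_0/2$. The two choices of $\lambda_1$ give the two bounds in (1).

Part (2) follows by letting $\beta\to\infty$ in Proposition \ref{prop:estimates} (b). Monomials which are not neutral have expectation zero.
\end{proof}

The next inequality says that a state of bounded excitation energy differs appreciably from the ground state in a bounded number of places only.

\begin{lem}\label{lem:stability}
Let $A$ be a self-adjoint neutral local observable. For every $L$-admissible $\Lambda$ and every state $\rho$ of the box,
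$$
\sum_x|\rho(A_x)-\omega_\Lambda(A_x)|^2\le C_{A,L}\,(\rho(H_\Lambda)-E_0).
$$
\end{lem}

\begin{proof}
Put $d_x=\rho(A_x)-\omega_\Lambda(A_x)$. Divide Proposition \ref{prop:estimates} (d) by $\beta$ and let $\beta\to\infty$. The variational principle then gives
$$
\rho(H_\Lambda)-E_0\ge-\sum_xa_xd_x-C_{A,L}\sum_xa_x^2 .
$$
The numbers $d_x$ are bounded, so we may take $a_x=-c'd_x$ with a small $c'>0$ depending on $A$ and $L$.
\end{proof}

\subsection{Proof of the formula for the Hall conductivity}

The cube of side $L$ with twist $\theta$ is $L$-admissible exactly when $\dist(\theta,m_LW)\ge r$. Its ground states form a line bundle over this set of twists.

\begin{lem}\label{lem:chern}
The Chern number of this line bundle on a closed oriented surface $\cS$ is $\int_{m_L^{-1}\cS}c_1(E)$.
\end{lem}

\begin{proof}
The gap stays open as the coupling decreases to zero, so we may take $\lambda=0$. The line over $\theta$ is then the top exterior power of $\bigoplus_{Lk\equiv\theta}E_k$.
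\end{proof}

Since the bundle cannot be extended over a ball if its Chern number on the boundary is non-zero, we obtain an intrinsic description of the Weyl points.

\begin{cor}\label{cor:nodes}
Suppose that $\chi_w\ne0$, and that $\dist(Lw,Lw')>2r$ for all other $w'\in W$. Then the ground state of the cube is degenerate at some twist within distance $r$ of $Lw$.
\end{cor}

\begin{proof}[Proof of Theorem \ref{thm:bulk} (3)]
Let $\Lambda$ be an admissible cube with eigenvectors $\Omega_m$ and excitation energies $\epsilon_m=E_m-E_0$. Put $J_a=\sum_xj_{a,x}$ and $\zeta_m=\langle\Omega_0,J_1\Omega_m\rangle\langle\Omega_m,J_2\Omega_0\rangle$. The expression \eqref{eq:kubo} for the cube equals
$$
\sigma^\Lambda(\eta)=-\frac2{L^3}\,\mathrm{Im}\sum_{m\ge1}\frac{\zeta_m}{\epsilon_m^2+\eta^2}
=-2\,\mathrm{Im}\int_0^\infty\frac{\sin\eta\tau}{\eta}\,G(\tau)\,d\tau ,
$$
where $G(\tau)=L^{-3}\sum_{m\ge1}\zeta_me^{-\epsilon_m\tau}$. Proposition \ref{prop:estimates} (c) and Fatou's lemma give $\int_0^\infty\tau^{3/2}|G|\,d\tau\le C$. Since $|\eta^{-1}\sin\eta\tau-\tau|\le C\eta^{1/2}\tau^{3/2}$, we have
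\begin{equation}\label{eq:holder}
|\sigma^\Lambda(\eta)-\sigma^\Lambda(0)|\le C\eta^{1/2}.
\end{equation}

Choose $\theta_3$ at distance at least $r$ from all the numbers $Lw_3$, which is possible as $r<\pi/|W|$. Then every $(\theta_1,\theta_2)$ gives an admissible cube. In terms of the periodic operators $e^{-i\theta\cdot x/L}c_x$, we have $\partial H_\Lambda/\partial\theta_a=J_a/L$. First order perturbation theory therefore gives the Berry curvature
$$
-2\,\mathrm{Im}\langle\partial_1\Omega_0,\partial_2\Omega_0\rangle=L\,\sigma^\Lambda(0).
$$
The change of operators alters the Berry connection by a $1$-form defined on the whole torus of twists. Hence it does not affect the integral of the curvature.

Let $C(k_3)$ be the Chern number of $E$ on the slice at height $k_3$. This is a step function with at most $|W|$ jumps, and $\int_0^{2\pi}C(k_3)\,dk_3=b_3$. By Lemma \ref{lem:chern},
$$
\frac L{2\pi}\iint\sigma^\Lambda(0)\,d\theta_1d\theta_2=\sum_{Lk_3\equiv\theta_3}C(k_3)=\frac{Lb_3}{2\pi}+O(1).
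$$
With \eqref{eq:holder}, this shows that the average of $\sigma^\Lambda(\eta)$ over $(\theta_1,\theta_2)$ is $b_3/4\pi^2+O(\eta^{1/2})+O(L^{-1})$.

Finally, fix $\eta>0$. By the Lieb--Robinson bound \cite{NSY}, the sum over $x$ in \eqref{eq:kubo} is $O((1+|t|)^3)$, uniformly in $\Lambda$. For bounded $t$ and large $L$, it is uniformly approximated by the expectation of a local observable independent of $\Lambda$. By part (2), $\sigma^\Lambda(\eta)\to\sigma_{12}(\eta)$ uniformly in the twist, and the formula follows.
\end{proof}

\section{Homological bulk-edge correspondence}\label{sec:edge}

In this section $L$, $X$ and $B$ are fixed, and constants may depend on them. For $\theta\in X$ and $M\ge L$, the box with sides $L,L,M$ and twist $(\theta,0)$ is $L$-admissible. We regard it as a ring of $M$ layers, with Hamiltonian $H_M$, ground state $\omega_M$, ground state vector $\Omega$ and gap at least $\Delta_L$. All estimates are uniform in $M$ and $\theta$.

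We write $\cA(I)$ for the algebra of the layers in $I$, and take $d_0$ larger than the range of $H$ and the depth of $B$. The letter $f$ stands for various functions which decay faster than any power.

\subsection{Ground states far from the edge}

We recall the quasi-adiabatic evolution \cite{HW,BMNS,NSY}. Let $H(t)$, $0\le t\le1$, be a piecewise smooth path of even finite-range Hamiltonians on the ring. Assume that the local terms and their derivatives are uniformly bounded, and that the ground state is unique with a uniform gap. Then there are unitaries $U(t)$ with $U(0)=1$ and $\dot U=iK(t)U$ which carry the ground state of $H(0)$ to that of $H(t)$. They have two locality properties.
\begin{itemize}
\item $K=\sum_JK_J$ is a sum over intervals, with $K_J\in\cA(J)$ even and $\|K_J\|\le f(|J|)$.
\item If $A\in\cA(J)$ is even, then $U^*AU$ is within $|J|f(s)\|A\|$ of an even operator supported within distance $s$ of $J$.
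\end{itemize}

Now take two copies of the ring, with total Hamiltonian $\mathbf H=H_M^{(1)}+H_M^{(2)}$. For an interval $I$, let $S_I$ be the second quantization of the one-particle unitary which exchanges the two copies on $I$. We first correct $S_I$ near the ends of $I$ so that it nearly preserves the ground state. Localizing the evolution at the ends of a region in this way is a standard device; compare \cite{BBDF}.

\begin{lem}\label{lem:swap}
Suppose that $I=[z_1,z_2]$ and its complement are both longer than $2\ell+2d_0$. There are even unitaries $U_1,U_2$ of the doubled ring, with $U_i$ supported within distance $\ell$ of $z_i$, such that $U_1U_2S_I(\Omega\otimes\Omega)$ is within $f(\ell)$ of a multiple of $\Omega\otimes\Omega$.
\end{lem}

\begin{proof}
We join $H_M$ to a free Hamiltonian without hopping between layers. First decrease the coupling to zero; the gap stays open by Theorem \ref{thm:bulk} (1). Next move $\theta$ to a nearby point of a fixed finite subset of $X$. The one-particle Hamiltonian is now a loop, parametrized by $k_3$, of invertible Hermitian matrices of fixed signature. These matrices form a space homotopy equivalent to a Grassmannian, which is simply connected. So the loop can be contracted, and by approximation this can be done through trigonometric polynomials of bounded degree. The whole path satisfies the hypotheses above, uniformly in $\theta$ and $M$.

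Let $\mathbf U(t)$ and $\mathbf K(t)$ be the evolution and its generator for the doubled ring. The final ground state is a Slater determinant whose one-particle projection does not couple different layers. Its double is therefore an eigenvector of $S_I$. Hence $\Omega\otimes\Omega$ is an eigenvector of $\mathbf U(1)^*S_I\mathbf U(1)=G(1)S_I$, where $G=\mathbf U^*S_I\mathbf US_I^*$. We have $G(0)=1$ and
$$
\dot G=i\,\mathbf U^*(S_I\mathbf KS_I^*-\mathbf K)\mathbf U\,G .
$$
The term $K_J^{(1)}+K_J^{(2)}$ commutes with $S_I$ unless $J$ contains $z_1$ or $z_2$. Drop the remaining terms with $|J|>\ell/2$, and localize the conjugates of the others. This changes the generator of $G$ by at most $f(\ell)$ in norm. The new generator is a sum of two even operators with disjoint supports, within distance $\ell$ of $z_1$ and of $z_2$. They generate $U_1$ and $U_2$, and $\|G(1)-U_1U_2\|\le f(\ell)$.
\end{proof}

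\begin{prop}\label{prop:asymptotic}
For every $\varepsilon>0$ there is $d$ with the following property. If $\theta\in X$, $\omega^\sharp$ is a ground state of $H^\sharp(\theta)$, $M\ge3d$, and $A\in\cA([d,M-d])$ is neutral, then
$$
|\omega^\sharp(A)-\omega_M(A)|\le\varepsilon\|A\| .
$$
\end{prop}

The point is that $d$ does not depend on the size of the support of $A$.

\begin{proof}
Averaging over the gauge group, we may assume that $\omega^\sharp$ is gauge invariant. Let $\rho$ be its restriction to the layers $1,\dots,M$, regarded as a state of the ring. Put $I_0=[2d_0+1,M-2d_0]$. For $A\in\cA(I_0)$ we have $[H^\sharp,A]=[H_M,A]$, and so $\rho(A^*[H_M,A])\ge0$.

Let $S$ be an even unitary of the doubled ring supported in $I_0$. Write $S=\sum_iA_iB_i$, with $A_i$ in the first copy and $B_i$ in the second, each of definite parity. Then
$$
(\rho\otimes\omega_M)\big(S^*[H_M^{(1)},S]\big)=\sum_{i,j}\rho(A_i^*[H_M,A_j])\,\omega_M(B_i^*B_j)\ge0 ,
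$$
because both matrices are positive semidefinite. Thus $S$ cannot lower the energy of the first copy. Let $\rho_S(A)=(\rho\otimes\omega_M)(S^*A^{(2)}S)$ be the state of the second copy after applying $S$. It follows that
\begin{equation}\label{eq:swap}
\rho_S(H_M)-E_0\le(\rho\otimes\omega_M)(D_S),\qquad D_S=S^*\mathbf HS-\mathbf H .
\end{equation}

First take $S=S_{I_0}$. Then $\|D_S\|\le C$, and $\rho_S$ agrees with $\rho$ on $\cA(I_0)$. All but a bounded number of terms of $H_M$ lie in $\cA(I_0)$. Hence $\rho(H_M)-E_0\le C$.

Let $\ell$ be large, and let $\delta_z$ be the norm of $\rho-\omega_M$ on the layers within distance $\ell+d_0$ of $z$. Apply Lemma \ref{lem:stability} to a self-adjoint basis of the neutral operators on such a window. As both states are gauge invariant, we get $\sum_z\delta_z^2\le C_\ell$. So there is $k_\ell$ such that any $k_\ell$ consecutive layers contain one with $\delta_z\le\ell^{-2}$. Choose two such layers with
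$$
z_1,\ M-z_2\in[\ell+3d_0,\ \ell+3d_0+k_\ell],
$$
and put $d=2\ell+3d_0+k_\ell+1$.

Now take $S=U_1U_2S_{[z_1,z_2]}$ from Lemma \ref{lem:swap}. It is supported in $I_0$. The operator $D_S$ is a sum of two operators of norm at most $C\ell$, supported in the windows around $z_1$ and $z_2$. Therefore
$$
(\rho\otimes\omega_M)(D_S)\le(\omega_M\otimes\omega_M)(D_S)+C\ell^{-1}.
$$
With $\Psi=S(\Omega\otimes\Omega)$, the first term on the right is $\langle\Psi,(\mathbf H-2E_0)\Psi\rangle$. The vector $(\mathbf H-2E_0)\Psi=SD_S(\Omega\otimes\Omega)$ has norm at most $C\ell$ and is orthogonal to $\Omega\otimes\Omega$. By Lemma \ref{lem:swap}, that term is at most $C\ell f(\ell)$.

Thus \eqref{eq:swap} gives $\rho_S(H_M)-E_0\le C/\ell$. The gap of $H_M$ now implies $\|\rho_S-\omega_M\|\le C\ell^{-1/2}$. For neutral $A\in\cA([d,M-d])$ we have $S^*A^{(2)}S=A^{(1)}$, so that $\rho_S(A)=\omega^\sharp(A)$. Taking $\ell$ large completes the proof.
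\end{proof}

\subsection{Definition of the edge index}

We use the twist operators of Lieb, Schultz and Mattis \cite{LSM}, in the manner of Resta \cite{Res} and Tasaki \cite{Tas}. For a real function $\phi$ of the layer, put
$$
Y(\phi)=\sum_z\phi(z)q_z,\qquad e(\phi)=\sum_z|\phi(z+1)-\phi(z)|^2 .
$$
On the ring the sums run over $z=1,\dots,M$.

\begin{lem}\label{lem:twist}
\begin{enumerate}
\item[(a)] In every ground state of $H^\sharp(\theta)$, we have $\omega^\sharp(e^{-itY_R}[H^\sharp,e^{itY_R}])\le Ct^2/R$ for $R\ge d_0$.
\item[(b)] If $\phi(z+M)=\phi(z)$, then $\omega_M(Y(\phi)^2)\le Ce(\phi)$.
\item[(c)] If $\phi(z+M)=\phi(z)-1$, then $1-|\omega_M(e^{2\pi iY(\phi)})|^2\le Ce(\phi)$.
\end{enumerate}
The constants in (b) and (c) are uniform for $|\lambda|\le\lambda_0$.
\end{lem}

\begin{proof}
Let $U=e^{itY(\phi)}$, and let $h$ be a term of the Hamiltonian. Since $h$ is neutral, the norm of $U^*hU+UhU^*-2h$ is at most $Ct^2$ times the square of the oscillation of $\phi$ on its support. In case (c) we take $t=2\pi$. There the estimate also holds across the seam of the ring, because $q_z$ has integer spectrum.

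Summing over $h$, the energy costs of $U$ and $U^*$ add up to at most $Ct^2e(\phi)$. In a ground state both costs are non-negative, so each obeys this bound. This proves (a), and together with the gap it proves (c).

In case (b), letting $t\to0$ bounds the variance of $Y(\phi)$ by $Ce(\phi)$. The number of particles in $\Omega$ does not change as the coupling is switched off, so it equals $n_-L^2M$. By translation invariance, $\omega_M(q_z)=0$, and (b) follows.
\end{proof}

Let $\mathcal G$ be the set of pairs $(\theta,\omega^\sharp)$, with $\theta\in X$ and $\omega^\sharp$ a ground state of $H^\sharp(\theta)$. It is compact in the weak$^*$ topology.

\begin{lem}\label{lem:charge}
For $(\theta,\omega^\sharp)\in\mathcal G$, the distribution of $Y_R$ converges weakly to a probability measure $\mu$, which depends continuously on the pair. Moreover:
\begin{enumerate}
\item[(a)] There is a continuous map $P:X\to U(1)$ such that $\mu$ is supported in $\{q\mid e^{2\pi iq}=P(\theta)\}$. We have $P=\lim_{R\to\infty}\omega_{3R}(e^{2\pi iY_R})$, uniformly on $X$.
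\item[(b)] Every point of the support of $\mu$ belongs to $\cQ(\theta)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Omega^\sharp$ be the GNS vector of $\omega^\sharp$. For $R'\ge R$, the operator $Y_{R'}-Y_R$ is supported in $[R,2R']$ and has the form $Y(\phi)$ with $e(\phi)\le C/R$. By Proposition \ref{prop:asymptotic} and Lemma \ref{lem:twist} (b),
$$
\|(e^{itY_{R'}}-e^{itY_R})\Omega^\sharp\|^2=\omega^\sharp\big(|e^{it(Y_{R'}-Y_R)}-1|^2\big)\le4\varepsilon_R+Ct^2/R ,
$$
where $\varepsilon_R\to0$ uniformly on $\mathcal G$. Thus $\xi_t=\lim_Re^{itY_R}\Omega^\sharp$ exists. The characteristic functions $\omega^\sharp(e^{itY_R})$ converge uniformly on $\mathcal G$ and locally uniformly in $t$. L\'evy's theorem gives the existence and the continuity of $\mu$.

The unitary $e^{2\pi iY_R}$ is supported in $[R,2R]$. By Proposition \ref{prop:asymptotic}, its expectation in $\omega^\sharp$ differs from $\omega_{3R}(e^{2\pi iY_R})$ by $o(1)$, uniformly on $\mathcal G$. The latter number depends only on $\theta$ and is continuous. Its modulus tends to $1$ by Lemma \ref{lem:twist} (c). So $\int e^{2\pi iq}d\mu=P(\theta)$ with $|P(\theta)|=1$, which proves (a).

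For (b), let $\mathsf H\ge0$ be the GNS Hamiltonian of $\omega^\sharp$. Lemma \ref{lem:twist} (a) and the lower semicontinuity of its quadratic form give $\xi_t\in\ker\mathsf H$. Let $q$ be in the support of $\mu$, and let $g$ be a smooth real function supported in $(q-1,q+1)$ with $g(q)=1$. Writing $g$ as a Fourier integral, we see that $g(Y_R)\Omega^\sharp$ converges to a vector $\xi\in\ker\mathsf H$, and
$$
\lim_{R\to\infty}\langle\xi,e^{itY_R}\xi\rangle=\int g(q')^2e^{itq'}d\mu(q')=\mu(\{q\})\,e^{itq}.
$$
Hence $\xi/\|\xi\|$ defines a ground state with surface charge $q$.
\end{proof}

\begin{dfn}
The \textit{edge index} $\cF(H^\sharp)\in H_1(X,\partial X)$ is the class whose intersection number with each loop $\gamma$ in $X$ is minus the winding number of $P\circ\gamma$.
\end{dfn}

By Poincar\'e--Lefschetz duality, this determines a unique class.

\subsection{Proof of the bulk-edge correspondence}

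\begin{proof}[Proof of Theorem \ref{thm:edge}]
Part (1) is contained in Lemma \ref{lem:charge}.

For (2), we deform $P$ through nowhere vanishing functions on $X$. For large $R$ and $M=3R$, it is uniformly close to $\omega_M(e^{2\pi iY_R})$. Decrease the coupling to zero, and then interpolate linearly between $\phi(z)=\varphi(z/R)$ and $\phi(z)=1-z/M$ on $1\le z\le M$. Both functions are extended by $\phi(z+M)=\phi(z)-1$. Throughout the deformation $e(\phi)\le C/R$, so the expectation does not vanish, by Lemma \ref{lem:twist} (c).

At the end, we have the expectation of a one-particle unitary in a Slater determinant. This unitary shifts $k_3$ by $-\delta$, where $\delta=2\pi/M$. Up to a phase independent of $\theta$, the expectation is
$$
\prod_{L(k_1,k_2)\equiv\theta}\ \prod_{k_3\in\delta\Z/2\pi\Z}\det\big(\langle u_l(k-\delta e_3),u_{l'}(k)\rangle\big)_{l,l'} ,
$$
where $(u_l(k))$ is an orthonormal frame of $E_k$. As $M\to\infty$, the inner product converges uniformly to the holonomy $\exp(-i\oint\mathfrak a_3\,dk_3)$ of $\det E$. By Stokes' theorem, the winding number of $P$ along a loop $\gamma$ is $-\int_{m_L^{-1}\gamma\times S^1}c_1(E)$. Therefore
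\begin{equation}\label{eq:pairing}
\cF(H^\sharp)\cdot\gamma=\int_{m_L^{-1}\gamma\times S^1}c_1(E)=\fc\cdot(m_L\pi)^{-1}\gamma=\big((m_L\pi)_*\fc\big)\cdot\gamma ,
\end{equation}
which proves (2).

We prove (3). The pairs in $\mathcal G$ for which $\mu$ is a point mass form a closed set, by the continuity of $\mu$. Hence $\{(\theta,q)\mid q\in\cQ(\theta)\}$ is compact. Distinct elements of $\cQ(\theta)$ differ by at least $1$. It follows that $F$ is closed, and that on $X\setminus F$ the unique surface charge $q(\theta)$ is continuous.

Let $O$ be an open neighbourhood of $F$. Choose a continuous function $\chi$ which is $0$ near $F$ and $1$ outside $O$. The map $Pe^{-2\pi i\chi q}$ is well defined on $X$, is homotopic to $P$, and equals $1$ outside $O$. Approximate it by a smooth map to $U(1)$. Take a value near $-1$ which is regular both for this map and for its restriction to $\partial X$. The preimage is a compact $1$-manifold in $O$ with boundary in $\partial X$. Its signed intersection with a loop counts the winding of $P$, so with the appropriate orientation it represents $\cF(H^\sharp)$.

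Finally, let $\gamma$ meet $F$ at finitely many times. Between these times $q$ is a continuous lift of $P$, so it has one-sided limits, and its continuous variations add up to the winding number of $P\circ\gamma$. The total change of $q$ around the loop is zero. Thus the jumps add up to $\cF(H^\sharp)\cdot\gamma$.
\end{proof}

\subsection{Example}\label{subsec:example}

Suppose that there are two Weyl points, of charges $\pm1$, whose images under $m_L\pi$ are more than $2r$ apart. Let $X$ be the complement of the two open disks of radius $r$ around these images. By \eqref{eq:pairing}, $\cF(H^\sharp)$ has intersection number $\pm1$ with each boundary circle. So every neighbourhood of $F$ contains an arc joining the two circles. A Hausdorff limit of such arcs is connected, and we obtain:

\begin{cor}
In this situation, for every surface interaction $B$, the set $F$ contains a compact connected set joining the two disks.
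\end{cor}

The two main theorems are related as follows. If the loop $\gamma(s)=(\theta_1,s)$ lies in $X$, then \eqref{eq:pairing} and Theorem \ref{thm:bulk} (3) give
$$
\cF(H^\sharp)\cdot\gamma=2\pi L\,\sigma_{23}+O(1),\qquad \sigma_{23}=\lim_{\eta\to0}\sigma_{23}(\eta),
$$
with an error bounded independently of $L$ and $B$. Thus the Hall conductivity counts the strands of the Fermi arc per unit length of the sample.

Now take \eqref{eq:example} as the bare model. Its Weyl points are $(\pi/2,\pi,\pi)$ and $(3\pi/2,\pi,\pi)$. Up to sign, $\fc$ is the segment joining them through $(\pi,\pi,\pi)$. The model is invariant under the inversion $c_x\mapsto\sigma_zc_{-x}$. By Proposition \ref{prop:bare} below, for small $\lambda$ there is a chemical potential at which both theorems apply. The interacting Weyl points are $\pm w(\lambda)$, with $w(\lambda)=(\pi/2,\pi,\pi)+O(\lambda)$, and
$$
|\sigma_{23}|=\frac{\pi-w_1(\lambda)}{2\pi^2}.
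$$
The edge index is represented by the image under $m_L\pi$ of the segment between the two points. For every $B$, the Fermi arc carries a class which winds about $L(\pi-w_1(\lambda))/\pi$ times around the torus of twists.

\section{Multiscale analysis of the bulk system}\label{sec:RG}

It remains to prove Proposition \ref{prop:estimates}. The method is the fermionic renormalization group \cite{BG}, which was applied to Weyl semimetals in \cite{Mas,GMP2}. We need estimates in twisted boxes down to the energy $r/L$, with a counterterm independent of the box, so we give the argument in full. We first construct the flow in infinite volume and then compare each box with it.

\subsection{Grassmann integrals}

Points of space-time $\R\times\Z^3$ are now denoted by $x$. Momenta are $p=(p_0,k)$, and we identify $W$ with $\{0\}\times W$. A matrix-valued measure $s$ on space-time is identified with its symbol $s(p)=\int e^{-ipx}s(dx)$, so that products are convolutions. Put $D(p)=ip_0+\hat H(k)$. Near $W$, Assumption \ref{assumption} gives
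\begin{equation}\label{eq:symbol}
\|\partial^\alpha D(p)^{-1}\|\le C_\alpha\dist(p,W)^{-1-|\alpha|}.
\end{equation}

A box $\Lambda$ and an inverse temperature $\beta$ define a space-time torus. The fields on it are antiperiodic in time and twisted in space. A kernel $\Gamma$ has a periodization $\Gamma^\Lambda$, the sum of its translates with the corresponding phases. The Fourier coefficients of $\Gamma^\Lambda$ are the values of $\Gamma(p)$ at the allowed momenta. Kernels with a jump at time zero are given their limit from negative times.

A covariance $\Gamma$ has \textit{determinant bound} $\gamma$ if
$$
\big|\det\big(\langle v_i,v'_j\rangle\,\Gamma_{\alpha_i\alpha'_j}(x_i-x'_j)\big)_{i,j\le m}\big|\le\gamma^{2m}
$$
for all $m$, all points and indices, and all vectors $v_i,v_j'$ in the unit ball of a Hilbert space. We use three facts.
\begin{itemize}
\item Determinant bounds are subadditive, by Laplace expansion.
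\item By Gram's inequality, one can take $\gamma^2=C\int\|\Gamma(p)\|\,dp$. On the torus the integral is replaced by its Riemann sum.
\item The covariance $(ip_0+1)^{-1}$ and its periodizations have determinant bound $2$ \cite{PS,DS}.
\end{itemize}

An \textit{interaction} is a series $\cV=\sum_{m,n}\cV_{m,n}$. The term $\cV_{m,n}$ is the integral of a monomial
$$
a(y_1)\cdots a(y_m)\,\bar\psi(x_1)\cdots\bar\psi(x_n)\,\psi(x'_1)\cdots\psi(x_n')
$$
against a translation invariant complex measure. Here $\psi,\bar\psi$ are Grassmann fields, $a$ is a commuting source, and their finitely many indices are suppressed. The term $\cV_{0,0}$ is a constant per unit volume. Restricting to periodic sources and twisted fields, we get an interaction $\Per\cV$ on the torus.

Let $\mu_\Gamma$ be the Grassmann Gaussian measure with covariance $\Gamma$. We define
$$
\cE_\Gamma\cV=-\log\int d\mu_\Gamma(\psi')\,e^{-\cV(\psi+\psi')}=\sum_{k\ge1}\cE_{\Gamma,k}(\cV,\dots,\cV),
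$$
where $\cE_{\Gamma,k}$ is $k$-linear. It is given by the \textit{tree formula} \cite{AR,SW}: $k!\,\cE_{\Gamma,k}$ is a signed sum over trees on $k$ vertices, and vertex $i$ carries a monomial of the $i$th argument. Each line of the tree contracts one field at each of its ends by $\Gamma$. Each remaining field either stays external or enters a single determinant with entries $t_{ii'}\Gamma(x-x')$. Here $i,i'$ are the vertices of the two fields, and $(t_{ii'})$ is a positive semidefinite matrix with unit diagonal, averaged over a probability measure. In infinite volume we take this formula as the definition.

\subsection{One step of the iteration}

Fix $\ell_1\ge2^{48}$, so large that the balls of radius $2/\ell_1$ around the Weyl points are disjoint, and put $\ell_j=\ell_1^{\,j}$. Let $f$ now be a smooth radial function with values in $[0,1]$, equal to $1$ for $|p|\le1/2$ and to $0$ for $|p|\ge1$. Put
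$$
f_0=1,\qquad f_j(p)=\sum_{w\in W}f(\ell_j(p-w))\quad(j\ge1),\qquad C_j=f_jD^{-1}.
$$
Let $|\cV_{m,n}|_j$ be the total variation per unit volume of the kernel, with weight $(1+\diam/\ell_j)^8$, where $\diam$ is the diameter of the set of its arguments. In particular $|s|_j=\int(1+|x|/\ell_j)^8|s|(dx)$, which is submultiplicative. On the torus we use the same notation, with the torus distance and the exponent $2$ in place of $8$.

Let $s=(s_0,s_1,\dots)$ be a sequence of kernels satisfying
\begin{equation}\label{eq:tuned}
\|s\|:=\sum_j\ell_j|s_j|_j\le\delta_0,\qquad \sum_js_j(w)=0\quad(w\in W).
\end{equation}
Put $\Sigma_j=\sum_{i<j}s_i$. At momenta where $f_j\ne f_{j+1}$, define
\begin{equation}\label{eq:Gamma}
\begin{split}
\Gamma_j&=(1+C_j\Sigma_j)^{-1}C_j-(1+C_{j+1}\Sigma_j)^{-1}C_{j+1}\\
&=(1+C_j\Sigma_j)^{-1}(C_j-C_{j+1})(1+\Sigma_jC_{j+1})^{-1},
\end{split}
\end{equation}
and put $\Gamma_j=0$ elsewhere.

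\begin{lem}\label{lem:covariance}
If $\delta_0$ is small, then $\Gamma_j$ is well defined and holomorphic in $s$, and $\|C_j\Sigma_j\|,\|C_{j+1}\Sigma_j\|\le1/2$ where $f_j\neq f_{j+1}$. Moreover, $|\Gamma_j|_j\le C\ell_j$, and $\Gamma_j$ has determinant bound $\gamma_j=C\ell_j^{-3/2}$. If $\Lambda$ is $L$-admissible, $\beta\ge L$ and $\ell_j\le L/r$, then $\Gamma_j^\Lambda$ also has determinant bound $\gamma_j$, and
\begin{equation}\label{eq:images}
|\Gamma_j^\Lambda(x)-\Gamma_j(x)|\le C\ell_j^{-3}(\ell_j/L)^2(1+|x|/\ell_j)^2 .
\end{equation}
\end{lem}

\begin{proof}
The symbol $\Gamma_0=(1-f_1)D^{-1}$ differs from $(ip_0+1)^{-1}$ by $O((1+p_0^2)^{-1})$. This gives the determinant bounds for $j=0$. All its derivatives of positive order are integrable, so $\Gamma_0(x)$ decays faster than any power.

Let $j\ge1$ and $\chi(p)=f(\ell_j(p-w)/2)$. The kernel of $\chi$ is $e^{iwx}$ times a rapidly decreasing function varying on the scale $\ell_j$. Thus, for $i\le j$,
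$$
|\chi(\cdot-y)-e^{-iwy}\chi|_j\le C\min\Big(1,\frac{|y|}{\ell_j}\Big)\Big(1+\frac{|y|}{\ell_j}\Big)^8\le C\frac{\ell_i}{\ell_j}\Big(1+\frac{|y|}{\ell_i}\Big)^8 .
$$
Integrating against $s_i(dy)$ and using \eqref{eq:tuned}, we get
$$
|\chi\Sigma_j|_j\le C\sum_{i<j}\frac{\ell_i}{\ell_j}|s_i|_i+C\Big\|\sum_{i\ge j}s_i(w)\Big\|\le\frac{C\delta_0}{\ell_j}.
$$
In the second line of \eqref{eq:Gamma}, we may replace $\Sigma_j$ by the sum over $w$ of these localized kernels. We may also multiply $C_j$ and $C_{j+1}$ by a smooth cutoff to $\dist(p,W)\asymp\ell_j^{-1}$ which equals $1$ where $f_j\ne f_{j+1}$. By \eqref{eq:symbol}, the resulting kernels have norm at most $C\ell_j$. For small $\delta_0$ the Neumann series converge, and $|\Gamma_j|_j\le C\ell_j$.

The symbol $\Gamma_j$ is bounded by $C\ell_j$ and supported within $\ell_j^{-1}$ of $W$. This set has measure at most $C\ell_j^{-4}$. It contains at most $C\beta|\Lambda|\ell_j^{-4}$ allowed momenta when $\ell_j\le L/r$. Gram's inequality gives the determinant bounds.

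Since $\Gamma_j=\sum_w\chi\Gamma_j$, we also get
$$
|\Gamma_j(x)|\le C\ell_j^{-3}(1+|x|/\ell_j)^{-8},
$$
and this holds for $j=0$ as well. Summing it over the non-zero periods proves \eqref{eq:images} for $|x|\le L/2$. For $|x|>L/2$, it suffices that both kernels are bounded by $\gamma_j^2$.
\end{proof}

Put $\kappa_j=16\gamma_j$ and define
$$
\|\cV\|_j=\ell_j^4\sum_{m,n}\ell_j^{-9m/8}\kappa_j^{2n}|\cV_{m,n}|_j .
$$
Let $\|\cdot\|_j'$ be the same norm with $\kappa_j/4$ in place of $\kappa_j$. Comparing the weights, we have
\begin{equation}\label{eq:scaling}
\|\cV_{m,n}\|_{j+1}\le16^n\ell_1^{4-9m/8-3n}\|\cV_{m,n}\|_j' .
\end{equation}
The factor is at most $16\ell_1$ when $n\ge1$. It is at most $1/4$ when $n\ge1$ and $(m,n)\ne(0,1)$. We write $\cE_j$ and $\cE_j^\Lambda$ for the maps defined by $\Gamma_j$ and $\Gamma_j^\Lambda$.

\begin{lem}\label{lem:step}
There is $\varepsilon_0>0$ such that, if $\|\cV\|_j\le\varepsilon_0$, then
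$$
\|\cE_j\cV\|_j'\le2\|\cV\|_j,\qquad\|\cE_j\cV-\cE_{j,1}\cV\|'_j\le C\|\cV\|_j^2 .
$$
If also $\ell_j\le L/r$, and $\cU$ is an interaction on the torus with $\|\cU\|_j\le\varepsilon_0$, then
$$
\|\cE_j^\Lambda\cU-\Per\cE_j\cV\|_j'\le2\|\cU-\Per\cV\|_j+C(\ell_j/L)^2\|\cV\|_j .
$$
\end{lem}

\begin{proof}
We estimate the tree formula, allowing the determinant bound to be as large as $4\gamma_j=\kappa_j/4$. A field not used by the tree then contributes at most $\kappa_j/4+\kappa_j/4=\kappa_j/2$. At a vertex with $2n$ fields and degree $d$, the choice of fields contributes at most
$$
\frac{(2n)!}{(2n-d)!}(\kappa_j/2)^{2n-d}\le d!\,(2/\kappa_j)^d\kappa_j^{2n}.
$$
The weight of the union of all arguments is at most the product of the weights of the vertices and the lines. Integrating the tree from its leaves gives $|\Gamma_j|_j$ for each line.

For $k\ge2$ there are $(k-2)!/\prod_i(d_i-1)!$ trees with degrees $d_i$, so the sum over trees of $\prod_id_i!$ is at most $k!\,8^{k-1}$. Since $|\Gamma_j|_j\le C\kappa_j^2\ell_j^4$, we obtain
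\begin{equation}\label{eq:multilinear}
\|\cE_{j,k}(\cV^1,\dots,\cV^k)\|_j'\le C^{k-1}\prod_i\|\cV^i\|_j\qquad(k\ge1).
\end{equation}
The same bound holds on the torus. This proves the first two inequalities. It also shows that $\cE_j^\Lambda$ has Lipschitz constant at most $2$ on a small ball.

It remains to compare $\cE_j^\Lambda\Per\cV$ with $\Per\cE_j\cV$. Unfold the lines of each tree to $\R\times\Z^3$. The first expression becomes the periodization of the infinite volume tree formula, with $\Gamma_j^\Lambda$ in place of $\Gamma_j$ in the determinants only. Interpolate linearly between these two covariances. The interpolating covariance has determinant bound $2\gamma_j$. By the cofactor expansion and \eqref{eq:images}, two corresponding determinants of size $l$ differ by at most
$$
l^2(2\gamma_j)^{2l-2}\,C\ell_j^{-3}(\ell_j/L)^2(1+\diam/\ell_j)^2\le C(4\gamma_j)^{2l}(\ell_j/L)^2(1+\diam/\ell_j)^2 .
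$$
The last factor and the weight on the torus together are dominated by the weight with exponent $8$. So the proof of \eqref{eq:multilinear} applies to the difference, with the additional factor $C(\ell_j/L)^2$.
\end{proof}

\subsection{Choice of the counterterm}

Given $A$ and $A'$, we normal order them and $V$, and drop the constants. Replacing $c,c^*$ by $\psi,\bar\psi$, we put
$$
\cV_0=(\bar\psi,\nu\psi)+\int\big(\lambda V_x+a(x)A_x+a'(x)A'_x\big)\,dx .
$$
Multiplying $A$ and $A'$ by a small constant, we can make the source terms as small as we wish in $\|\cdot\|_0$. Given $s$ as in \eqref{eq:tuned}, define successively
\begin{equation}\label{eq:flow}
\cE_j\cV_j=\Phi_j+(\bar\psi,s_j'\psi)+\cV_{j+1}.
\end{equation}
Here $\Phi_j$ collects the terms with $n=0$, and $s_j'$ is the term with $(m,n)=(0,1)$. By \eqref{eq:scaling} and Lemma \ref{lem:step}, if $\|\cV_0\|_0\le\varepsilon_0$, then
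\begin{equation}\label{eq:decay}
\|\cV_{j+1}\|_{j+1}\le\tfrac12\|\cV_j\|_j,\qquad \|\Phi_j\|_j+\ell_j|s_j'|_j\le C\|\cV_j\|_j .
\end{equation}
The kernels $s'_j$ do not depend on the source terms.

\begin{lem}\label{lem:fixed}
For small complex $\lambda$ there are $\nu\in\cN\otimes\C$ and $s$ satisfying \eqref{eq:tuned} such that $s'=s$. They are holomorphic in $\lambda$ and vanish at $\lambda=0$. For real $\lambda$, we have $\nu\in\cN$.
\end{lem}

\begin{proof}
Omit the sources. For a sequence $t$ with $\|t\|\le\delta$, put
$$
\nu=-\sum_wg_w(k)\sum_jt_j(w),\qquad s_0=t_0+\nu,\qquad s_j=t_j\quad(j\ge1).
$$
Then \eqref{eq:tuned} holds if $\delta$ is small. Run \eqref{eq:flow}, and put $t_0'=s_0'-\nu$ and $t_j'=s_j'$ for $j\ge1$.

The linear map $\cE_{0,1}$ changes $(\bar\psi,\nu\psi)$ by a constant only. So Lemma \ref{lem:step} gives $|t'_0|_0+\|\cV_1\|_1\le C(|\lambda|+\delta^2)$. By \eqref{eq:decay},
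\begin{equation}\label{eq:tail}
\ell_j|t_j'|_j\le C2^{-j}(|\lambda|+\delta^2).
\end{equation}
For small $\delta$ and $|\lambda|\le\delta^2$, the holomorphic map $t\mapsto t'$ therefore sends the ball of radius $\delta$ into the ball of radius $\delta/10$. By Cauchy's estimate it is a contraction of the ball of radius $\delta/2$. Its fixed point is a uniform limit of iterates, so it is holomorphic in $\lambda$. It is $0$ at $\lambda=0$.

For real $\lambda$, the construction commutes with the antilinear, order reversing map which exchanges $\psi$ and $\bar\psi$ and reflects time. The fixed point is thus invariant under this map, that is, $t_j(p_0,k)^*=t_j(-p_0,k)$. Hence $\nu$ is Hermitian.
\end{proof}

\subsection{Proof of the estimates}

\begin{proof}[Proof of Proposition \ref{prop:estimates}]
Take $\nu$ and $s$ from Lemma \ref{lem:fixed}. By decreasing $\lambda_0$ and rescaling $A,A'$, we may assume $\|\cV_0\|_0\le\varepsilon$ for $|\lambda|<2\lambda_0$, where $\varepsilon$ is small depending on $r$. Let $J$ be the first index with $\ell_J\ge L/r$. We may assume $L_0>r$, so that $J\ge1$. Since $\Lambda$ is $L$-admissible, $C_J$ vanishes at all allowed momenta.

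Starting from $\cU_0=\Per\cV_0$, define for $j<J$
$$
\cE_j^\Lambda\cU_j=\Phi_j^\Lambda+\Per(\bar\psi,s_j\psi)+\cU_{j+1},
$$
where $\Phi_j^\Lambda$ collects the terms with $n=0$. Note that we subtract the infinite volume kernel $s_j$, so $\cU_{j+1}$ retains a small quadratic term. Put $e_j=\|\cU_j-\Per\cV_j\|_j$. Lemma \ref{lem:step} and \eqref{eq:scaling} give $e_0=0$ and
$$
e_{j+1}\le16\ell_1\big(2e_j+C\varepsilon(\ell_j/L)^2\big).
$$
As $\ell_1\ge48$, induction gives $e_j\le C\varepsilon(\ell_j/L)^2$. For $j<J$ this is at most $C\varepsilon r^{-2}$. Hence $\|\cU_j\|_j\le\varepsilon_0$, and the induction can continue. We conclude that
\begin{equation}\label{eq:Phi}
\|\Phi_j^\Lambda\|_j\le C,\qquad\|\Phi_j^\Lambda-\Per\Phi_j\|_j\le C(\ell_j/L)^2\qquad(j<J).
\end{equation}

Let $Z(a)$ be the trace of the time ordered exponential of $-H_\Lambda-\sum_x(aA_x+a'A'_x)$, for sources bounded by $\ell_J^{-9/8}$. We regard the covariances as periodized. The usual Grassmann representation \cite{PS,DS} reads
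$$
Z(a)=Z_\beta(0)\int d\mu_{C_0}\,e^{-\cU_0},
$$
where $Z_\beta(0)$ is the free partition function. For any function $G$ of the fields,
\begin{multline*}
\int d\mu_{C_j}(\psi)\,e^{-(\bar\psi,\Sigma_j\psi)}G(\psi)\\
=N_j\int d\mu_{C_{j+1}}(\psi)\,e^{-(\bar\psi,\Sigma_j\psi)}\int d\mu_{\Gamma_j}(\psi')\,G(\psi+\psi'),
\end{multline*}
where $N_0=1$ and, for $j\ge1$,
$$
N_j=\prod_{p:\ f_j(p)\ne f_{j+1}(p)}\frac{\det(1+C_j\Sigma_j)(p)}{\det(1+C_{j+1}\Sigma_j)(p)} .
$$
For $j=0$ this is the addition rule for covariances. For $j\ge1$ only finitely many momenta occur, and the measures factorize over them. At each momentum with $f_j\ne f_{j+1}$, the identity follows from the addition rule, \eqref{eq:Gamma}, and
$$
e^{-(\bar\psi,\Sigma\psi)}d\mu_C=\det(1+C\Sigma)\,d\mu_{(1+C\Sigma)^{-1}C}.
$$
At the other momenta there is nothing to prove.

We apply this with $G=e^{-\cU_j}$. The inner integral equals $e^{-\cE_j^\Lambda\cU_j}$. Indeed, after replacing $\cU_j$ by $z\cU_j$, both expressions are holomorphic for $|z|\le1$ and have the same Taylor series. After $J$ steps the covariance is zero, and $\cU_J$ vanishes at $\psi=0$. Thus
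\begin{equation}\label{eq:logZ}
\log Z(a)=\log Z_\beta(0)+\sum_{j<J}\big(\log N_j-\Phi_j^\Lambda(a)\big).
\end{equation}

By Lemma \ref{lem:covariance} and the count of momenta in its proof, $\log N_j$ is holomorphic in $\lambda$ and bounded by $C\beta|\Lambda|\ell_j^{-4}$. By \eqref{eq:Phi}, so is $\Phi_j^\Lambda(0)$. This proves (a).

The part of $\Phi_j^\Lambda$ of degree $m$ in the sources has norm $|\cdot|_j$ at most $C\ell_j^{-4+9m/8}$. The same holds for $\Phi_j$. The linear part of \eqref{eq:logZ} gives $\langle A\rangle$. Define $\omega(A)$ as the sum over all $j$ of the coefficients of $a$ in $\Phi_j$. Then
$$
|\langle A\rangle-\omega(A)|\le C\sum_{j<J}\ell_j^{-23/8}(\ell_j/L)^2+C\sum_{j\ge J}\ell_j^{-23/8}\le CL^{-2},
$$
which is (b).

The coefficient of $a\,a'$ in \eqref{eq:logZ} is the time ordered truncated correlation of $A$ and $A'$. Since $\tau^{3/2}\le\ell_j^{3/2}(1+\tau/\ell_j)^2$, the integral in (c) is at most
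$$
C\sum_j\ell_j^{-4+9/4+3/2}=C\sum_j\ell_j^{-1/4}<\infty .
$$

For (d), take $a'=0$ and $a$ independent of time. In a term of degree $m\ge2$, use $|a(y_1)a(y_2)|\le\frac12(a(y_1)^2+a(y_2)^2)$, and bound the other factors by $\ell_J^{-9/8}$. By translation invariance and \eqref{eq:Phi}, these terms add up to at most $C_L\beta\sum_xa_x^2$.
\end{proof}

Finally, we start from a given bare model. One real parameter must be adjusted for each Weyl point, since the interaction can shift their energies independently.

\begin{prop}\label{prop:bare}
Suppose that $\hat H$ satisfies Assumption \ref{assumption} and that $\dim\ker\hat H(w)=2$ for all $w\in W$. For small real $\lambda$ there are real numbers $\mu_w=O(\lambda)$ such that Theorems \ref{thm:bulk} and \ref{thm:edge} apply to
$$
d\Gamma\Big(\hat H+\sum_w\mu_wg_w\Big)+\lambda\sum_xV_x ,
$$
with the Weyl points and the class $\fc$ of a symbol $\hat H+O(\lambda)$. Suppose in addition that $W=\{w,-w\}$, that $g_{-w}(k)=g_w(-k)$, and that $d\Gamma(\hat H)$ and $\sum_xV_x$ are invariant under an inversion $c_x\mapsto Ic_{-x}$, with $I$ a unitary involution. Then $\sum_w\mu_wg_w$ can be taken to be constant.
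\end{prop}

\begin{proof}
Let $\xi\in\cN$ be small. Near $w$, the two small eigenvalues of $\hat H+\xi$ are those of a smooth $2\times2$ matrix $e(k)+d(k)\cdot\sigma$. At $\xi=0$, Assumption \ref{assumption} gives $|\partial_ve(w)|\ne|\partial_vd(w)|$ for all $v\ne0$. Since $\partial_ve(w)=0$ for some $v\neq0$, it follows that $|\partial_ve(w)|<|\partial_vd(w)|$ for all $v\ne0$. So for small $\xi$, the map $d$ has a unique zero $w(\xi)$ near $w$.

Adding $\sum_w\mu_wg_w$ changes only $e$. There is therefore a unique $\mu(\xi)=O(\xi)$ for which $e$ vanishes at all the points $w(\xi)$. The symbols
$$
\hat H_\xi=\hat H+\xi+\sum_w\mu_w(\xi)g_w
$$
satisfy Assumption \ref{assumption} with uniform constants.

Apply Lemma \ref{lem:fixed} to $\hat H_\xi$, using the linear combinations of the $g_w$ which interpolate at the points $w(\xi)$. This gives $\nu(\lambda,\xi)\in\cN$ of size $O(\lambda)$. Each $t_j'$ is continuous in $\xi$, by dominated convergence in the tree formula. The bound \eqref{eq:tail} and the contraction are uniform in $\xi$, so $\nu(\lambda,\xi)$ is continuous in $\xi$. By Brouwer's theorem, the equation $\xi=-\nu(\lambda,\xi)$ has a solution $\xi=O(\lambda)$. For this solution $\hat H_\xi+\nu=\hat H+\sum_w\mu_wg_w$, as required.

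In the symmetric case, the construction commutes with the inversion. We apply Brouwer's theorem in the invariant subspace of $\cN$, where $\mu_w=\mu_{-w}$, and use $\sum_wg_w=1$.
\end{proof}

\end{document}
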